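\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gH}{\mathfrak{g}_H}
\newcommand{\gA}{\mathfrak{g}_A}
\newcommand{\gB}{\mathfrak{g}_B}
\newcommand{\gev}{\mathfrak{g}^{\rm ev}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ruleis}[1]{\medskip\noindent{\bf #1}\,:\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Heterotic Wrapping Rules at All Levels}
\vskip 1cm
{\bf ABSTRACT}
\end{center}

We derive a single wrapping rule that counts the half-supersymmetric branes of
the toroidally compactified heterotic string, defined as real roots, for every
dilaton scaling of the tension and in every dimension $D\ge1$. Below three
dimensions there are infinitely many branes, and for $D=2$ the rule gives their
numbers as divisor sums.

We also determine the heterotic truncation at all levels. The root system of
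${\rm SO}(8,8)^{+++}$ is the intersection of the IIA and IIB root systems of
${\rm E}_{11}$. With multiplicities included, the heterotic gauge algebra is a
quotient of the even part of the type II one, and no group of automorphisms
produces it. These results carry over to the IIA theory on the orbifold
$T^4/\Z_2$, and extend its match with the heterotic theory to the complete
untwisted spectrum. Finally, we prove the doubling of the degeneracy of the BPS
conditions and find exactly when it fails.

\tableofcontents

\section{Introduction}

The potentials of maximal supergravity, including those that carry no degrees of
freedom, are organised by the Kac-Moody algebra ${\rm E}_{11}$ \cite{West}. For
the half-maximal theories this role is played by ${\rm SO}(8,8+n)^{+++}$
\cite{SW}. The half-supersymmetric branes couple to the potentials associated
with real roots \cite{Kl,BR}. They are graded by the number $\alpha$ that gives
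the scaling $T\sim g_s^\alpha$ of the tension.

Bergshoeff and Riccioni \cite{BR} listed the heterotic branes in $D\ge3$ and
found that those with $\alpha=0,-2$ obey the type II wrapping rules. They noticed
that the branes in their list are those common to IIA and IIB, and they matched
the six-dimensional spectrum with that of IIA on K3. They also observed that,
with a few exceptions, each BPS condition is shared by twice as many branes as in
the maximal theory. These results were obtained by comparing finite lists. How to
define the truncation and the K3 projection on the complete Kac-Moody spectrum
was left open.

The K3 rules were later extended to other orbifold limits \cite{BCPR}, and the
maximal degeneracies were explained by counting weights \cite{BRR}. The most
general wrapping rules we know are those of \cite{BR17}, which are based on the
T-duality rule of \cite{LRR}. They cover the branes of the type II theories on
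tori and on $(T^4/\Z_2)\times T^n$ in $D\ge3$. They work family by family, and
take as input the highest-dimensional member of each family. Beyond this range,
exotic branes have been enumerated up to a finite order in $1/g_s$
\cite{BMO,FSU}, and infinite ${\rm E}_9$ multiplets of solutions were constructed
in \cite{EHKNT}.

For the hyperbolic algebra ${\rm E}_{10}$ the $\Z_2$ truncation is well
understood. Its even part has the same roots as ${\rm DE}_{10}$, but larger
multiplicities \cite{KN,BGGH,MM}. The first statement holds because in these two
algebras every nonzero lattice vector of norm at most two is a root. This fails
for very extended algebras, as was stressed in \cite{MM} for a different
involution. For the heterotic involution the conclusion fails as well: the S-dual
of the D9-brane is an even real root that is not heterotic.

We get around this difficulty by showing that a root of ${\rm E}_{11}$ obeys a
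few linear inequalities, which suffice to reduce it to a standard form by Weyl
reflections. The reduction is in the spirit of Vinberg's work on the form
$-2x_0^2+\sum x_i^2$ \cite{Vin}, although we do not use his results. We obtain
the following rules, all of which are proved at every level.

\ruleis{theta wrapping rule} one formula gives the number of heterotic branes for
all $\alpha$ and all $D\ge2$, with no list of families as input. A primitivity
condition extends it to $D=1$. See Subsection 2.2.

\ruleis{root truncation rule} a vector is a heterotic root, real or imaginary, if
and only if it is a root of both IIA and IIB. See Subsection 3.1.

\ruleis{spectrum truncation rule} the complete heterotic spectrum is obtained by
a $\Z_2$ projection followed by a quotient. The second step affects no $p$-form
with $p<D$ in $D\ge 2$. See Subsection 3.2.

\ruleis{K3 rule} the orbifold-invariant IIA spectrum has the same structure. The
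IIA branes with a heterotic dual are those that break exactly half of the
invariant supercharges. See Section 4.

\ruleis{degeneracy rule} a parity condition decides, for each $\alpha$, whether
the degeneracy of a BPS condition doubles. See Section 5.

\medskip
These are statements about Kac-Moody spectra. For $D\ge3$ the real-root criterion
agrees with the analysis of Wess-Zumino terms \cite{Kl,BR}, and our numbers are
the known ones. For $D\le2$ we take the criterion as the definition of a brane.
By Appendix A of \cite{BR} the ten-dimensional vector multiplets add no branes,
so we work with $n=0$. Section 6 contains our conclusions, and three lemmas on
root systems are proved in the appendix.

\section{Branes and Wrapping Rules}

We first put the three root systems in a common space. We then count the branes.

\subsection{Branes as real roots}

We use the decomposition with respect to ${\rm SO}(10,10)$ and write vectors as
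$\beta=(x;k)$, with $x\in\mathbb R^{10}$ and
\begin{equation}
\beta\cdot\beta'=x\cdot x'-2kk' .
\end{equation}
Exponents inside a vector denote repeated entries, and $e_i$ are the unit vectors
with $k=0$. The simple roots of $\gH={\rm SO}(8,8)^{+++}$ are
\begin{equation}
a_i=e_{i+1}-e_i\quad(i\le9),\qquad a_{10}=(1^4,0^6;1),\qquad
a_{11}=-e_9-e_{10}.
\end{equation}
They form a chain $1,\dots,9$, with node 10 attached to node 4 and node 11 to
node 8. Replacing $a_{10}$ by one of
\begin{equation}
c_A=\big((\hf)^9,-\hf;\hf\big),\qquad c_B=\big((\hf)^{10};\hf\big)
\end{equation}
gives the IIA and IIB copies $\gA$ and $\gB$ of ${\rm E}_{11}$. The flip
$x_{10}\to-x_{10}$ exchanges $\gA$ and $\gB$, and is a symmetry of $\gH$.

We call the three root systems $\Phi_H,\Phi_A,\Phi_B$. Their roots with $k=0$
form $D_{10}$, whose Weyl group $W_0$ acts on $x$ by permutations and even sign
changes. The root lattices are
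\begin{equation}
L=\{(x;k)\in\Z^{11}:\ \textstyle\sum x_i\ \text{even}\},\qquad
Q_{A,B}=L\cup(L+c_{A,B}),
\end{equation}
so that $Q_A\cap Q_B=L$. We denote by $s_a$ the reflection in a root $a$.

The potential associated with $\beta$ has dilaton weight $\alpha$ and carries the
index $i$ exactly $n_i$ times, where
\begin{equation}
\alpha=-2k,\qquad n_i=k-x_i .
\end{equation}
Thus $a_{11}$, $a_{10}$, $c_A$ and $c_B$ give $B_2$, $D_6$, $C_1$ and $C_0$. A
sign flip of $x_i$ is the T-duality $n_i\to-\alpha-n_i$ of \cite{LRR}. In all
three algebras $n_1$ is the coefficient of the simple root $a_1$.

Three further vectors of norm two will be important:
\begin{equation}\label{three}
\theta=(2,0^9;1),\qquad \varphi_A=(1^9,-1;2),\qquad \varphi_B=(1^{10};2).
\end{equation}
The last two correspond to $F_{10,1,1}$ and $F_{10}$. Each of the three has even
scalar product with all of $L$.

Let the directions $1,\dots,D$ be non-compact and put $d=10-D$. A brane coupled
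to a $p$-form, $1\le p\le D$, is a real root with $n_1=\dots=n_p=1$ and
$n_{p+1}=\dots=n_D=0$. It is a positive root, so $k\ge0$. In the heterotic theory
it has the form
\begin{equation}\label{brane}
\beta=\big((k-1)^p,\,k^{D-p},\,y;\,k\big),\qquad y\in\Z^d ,
\end{equation}
and the condition $\beta^2=2$ reads
\begin{equation}\label{R}
y^2=R\equiv 2-p+2pk-(D-2)k^2 .
\end{equation}
Every solution of \eqref{R} gives a vector of $L$. The problem is to decide which
solutions give roots.

\subsection{The wrapping rule}

Let $N_{D,p}(k)$ be the number of heterotic branes with $\alpha=-2k$ that couple
to $p$-forms.

\ruleis{theta wrapping rule} Let $D\ge2$. Assign to each direction the factor
\begin{equation}\label{rule}
\begin{array}{lcl}
\text{worldvolume}&\to& q^{(k-1)^2},\\
\text{transverse}&\to& q^{k^2},\\
\text{compact}&\to&\vartheta(q)=\sum_{j\in\Z}q^{j^2}.
\end{array}
\end{equation}
Then $N_{D,p}(k)$ is the coefficient of $q^{2k^2+2}$ in the product of the ten
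factors. If $p=D$, one omits the terms in which $j\equiv k-1$ mod 2 for every
compact direction.
\medskip

Equivalently, the branes are the solutions of \eqref{R} for which the $x_i$ do
not all have the same parity. This is a restriction only for $p=D$, since
otherwise $x$ contains both $k$ and $k-1$.

To prove the rule, put $z=(x_2,\dots,x_{10})$, so that $z^2=(k+1)^2$. Lemma 3 of
the appendix states that $\beta\in\Phi_H$ if and only if $\gcd(z)=1$ and the
$x_i$ do not all have the same parity. For $D\ge2$ the number $\gcd(z)$ divides
both $k+1$ and $x_2\in\{k,k-1\}$, so it is 1 or 2. If it is 2, then $k$ is odd
and all $x_i$ are even. The parity condition therefore implies $\gcd(z)=1$, and
the rule follows.

For $D=1$ we have $z=y$, and the lemma gives
\begin{equation}\label{D1}
N_{1,1}(k)=\#\{y\in\Z^9:\ y^2=(k+1)^2,\ \gcd(y)=1,\ \text{not all $y_i$ odd}\}.
\end{equation}
The first values are $18$, $2016$ and $34272$.

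The familiar rules are contained in \eqref{rule}. Compactify one more direction,
and let $j$ be its entry in $y$. The terms with $|j|=|k-1|$ reproduce the factor
of a worldvolume direction and describe wrapped branes. The terms with $|j|=k$
describe unwrapped branes. Hence a wrapped brane doubles unless $k=1$, and an
unwrapped brane doubles unless $k=0$.

The other values of $j$ give branes with no counterpart in one dimension higher.
For $k=0$ there are none, since $R\le1$. For $k=1$ we have $R=4-(D-p)$, and the
only candidates, of the type $y=(\pm2,0,\dots,0)$ with $p=D$, are omitted. We
recover the fundamental and solitonic rules of \cite{BR}. For $k\ge2$ the extra
terms do contribute, and this is why doubling alone is not enough for these
branes.

In two dimensions the count can be done in closed form. Let $r_8(n)$ be the
number of representations of $n$ by eight squares, let $r_8^{\rm odd}(n)$ be the
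number by eight odd squares, and put $\sigma_3(m)=\sum_{j|m}j^3$. For odd $m$ the
classical formulas \cite{HW,ORW} give $r_8(m)=16\sigma_3(m)$ and
\begin{equation}
r_8(2^am)=\tfrac{16}7(8^{a+1}-15)\,\sigma_3(m)\ \ (a\ge1),\qquad
r_8^{\rm odd}(2^am)=256\cdot8^{a-3}\sigma_3(m)\ \ (a\ge3).
\end{equation}
For $p=1$ we have $R=2k+1$. For $p=2$ we have $R=4k$, and we subtract $r_8(k)$ if
$k$ is odd and $r_8^{\rm odd}(4k)$ if $k$ is even. The result is $N_{2,2}(0)=1$
and
\begin{align}
N_{2,1}(k)&=16\,\sigma_3(2k+1),\\
N_{2,2}(2^bm)&=\begin{cases}1120\,\sigma_3(m)& b=0,\\[2pt]
\frac17(7968\cdot8^b-240)\,\sigma_3(m)& b\ge1.\end{cases}
\end{align}
Some values are given in Table \ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c||c|c|c|c|c|c|}
\hline
$D$&$p$&$\alpha=0$&$-2$&$-4$&$-6$&$-8$&$-10$\\ \hline\hline
3&1&14&84&14&&&\\
3&2&1&280&574&280&1&\\
3&3&&560&2240&3360&2240&560\\ \hline
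2&1&16&448&2016&5504&12112&21312\\
2&2&1&1120&9072&31360&72816&141120\\ \hline
\end{tabular}
\caption{\sl\footnotesize The number of heterotic branes coupled to $p$-forms,
from the rule \eqref{rule}. The rows with $D=3$ agree with \cite{BR}. The rows
with $D=2$ do not terminate.\label{tab}}
\end{center}
\end{table}

\section{Truncation to the Heterotic Theory}

By Lemma 1 of the appendix, $\gH$ is a subalgebra of both $\gA$ and $\gB$. In
this section we determine how it sits inside them, first as a set of roots and
then with multiplicities.

\subsection{Root truncation}

\ruleis{root truncation rule} The real and imaginary roots satisfy
\begin{equation}\label{inter}
\Phi_H=\Phi_A\cap\Phi_B .
\end{equation}

Only the inclusion $\supset$ remains to be shown. The intersection lies in $L$,
and it is invariant under $\beta\to-\beta$ and under the Weyl group of $\gH$.
Using these operations, bring a common root $\beta$ to the smallest possible
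value $k\ge0$. If $k=0$ it is a root of $D_{10}$ and we are done. Otherwise, use
$W_0$ to arrange
\begin{equation}\label{order}
x_1\ge\dots\ge x_9\ge|x_{10}|,
\end{equation}
which means that $\beta\cdot a_i\le0$ for $i\ne10$. Lemma 2 gives $x_1\le k$. It
also gives $\beta\cdot\varphi_B\le0$ because $\beta\in\Phi_A$, and
$\beta\cdot\varphi_A\le0$ because $\beta\in\Phi_B$. Thus
\begin{equation}\label{bounds}
x_1\le k,\qquad \textstyle\sum_i|x_i|\le4k .
\end{equation}

Let $b=\beta\cdot a_{10}=x_1+\dots+x_4-2k$, which is at most $2k$. The reflection
in $a_{10}$ changes $k$ into $k-b$. Minimality requires $|k-b|\ge k$, so either
$b=2k$ or $b\le0$. In the first case $x_1=\dots=x_4=k$ and $\beta^2\ge2k^2$.
Since roots have norm at most two, $\beta=a_{10}$.

In the second case $\beta\cdot a_i\le0$ for all $i$. Write $\beta=\sum m_ia_i$.
The coefficients are
\begin{gather}
m_j=k\min(j,4)-(x_1+\dots+x_j)\quad(j\le8),\nonumber\\
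m_9=-\hf\,\beta\cdot\varphi_A,\qquad m_{10}=k,\qquad
m_{11}=-\hf\,\beta\cdot\varphi_B ,
\end{gather}
and they are non-negative by \eqref{bounds}.

The support of $\beta$ is connected. Indeed, a connected component that does not
contain node 10 lies in $D_{10}$. The corresponding part $\beta'$ of $\beta$
would then satisfy $0<\beta'^2=\beta'\cdot\beta\le0$. Now a nonzero non-negative
integer combination of simple roots, with connected support and non-positive
product with every simple root, is an imaginary root \cite[Theorem 5.4]{Kac}.
Hence $\beta\in\Phi_H$, which proves \eqref{inter}.

For branes one can say precisely what is discarded. By Lemma 3, a IIA or IIB
brane with even $\alpha$ is absent from the heterotic theory if and only if all
its $n_i$ are odd. In that case $\alpha\equiv0$ mod 4, and the brane is also
absent from the other type II theory. In particular, every brane with
$\alpha\equiv2$ mod 4 is common to IIA and IIB. This proves at all orders a
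pattern found by a finite enumeration in \cite{BMO}.

\subsection{Spectrum truncation}

Equation \eqref{inter} does not fix the multiplicities. For example, $D_{10}$-form
potentials occur twice in the type II theories and once in the heterotic one
\cite{BR}. Let $\gev$ be the subalgebra of $\gA$ with even $\alpha$, that is, the
fixed algebra of $(-1)^{2k}$. Let $I^+$ and $I^-$ be the parts with $k>0$ and
$k<0$ of the orthogonal complement of $\gH$ in $\gev$, taken with respect to the
invariant form. Everything below holds for $\gB$ as well.

\ruleis{spectrum truncation rule} One has
\begin{equation}\label{split}
\gev=I^-\oplus\gH\oplus I^+,\qquad [\gH,I^\pm]\subset I^\pm,\qquad
[I^\pm,I^\pm]\subset I^\pm .
\end{equation}
Hence $I^+$ is an ideal in the gauge algebra $\gev_{k\ge0}$, and
\begin{equation}\label{quot}
(\gH)_{k\ge0}\ \cong\ \gev_{k\ge0}/I^+ .
\end{equation}

The algebra $\gH$ is simple, and the invariant form does not vanish on it. The
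form is therefore non-degenerate on $\gH$. Since root spaces are
finite-dimensional, $\gev$ is the direct sum of $\gH$ and its orthogonal
complement, which is a graded $\gH$-module.

The complement has no component with $k=0$, because at this level both algebras
equal $\mathfrak{so}(10,10)\oplus\mathbb R$. The generators of $\gH$ change $k$
by at most one, so they cannot map $I^+$ to $I^-$ or conversely. Thus $I^+$ and
$I^-$ are separately $\gH$-modules. Finally, for $u,v\in I^+$ and $h\in\gH$,
\begin{equation}
([u,v],h)=(u,[v,h])=0,
\end{equation}
since both $u$ and $[v,h]$ have positive level. So $[u,v]\in I^+$. The same
argument applies to $I^-$, and \eqref{split} follows.

The module $I^+$ is integrable, and its levels are finite-dimensional and bounded
below. It is therefore a direct sum of irreducible lowest-weight modules
\cite[Theorem 10.7]{Kac}. Two of them are easily identified.

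\begin{itemize}
\item At $k=\hf$ the algebra $\gA$ contains a spinor of ${\rm SO}(10,10)$. Its
antisymmetric square is $\Lambda^8\oplus\Lambda^4\oplus\mathbf1$, and the Serre
relations remove $\Lambda^8$. At $k=1$ the algebra $\gH$ contains only
$\Lambda^4$. The singlet, with root $(0^{10};1)$, is thus a lowest-weight vector
of $I^+$. It is the extra ten-form called $D'_{10}$ in \cite{BR}.

\item The root $\varphi_A$ belongs to $\Phi_A$ but not to $\Phi_H$, by Lemmas 1
and 2. No $\varphi_A-a_i$ is a root, since these vectors have norm at least four.
So $\varphi_A$ is a lowest weight of $I^+$. At $k=2$ its module is a self-dual
ten-index tensor of ${\rm SO}(10,10)$. The six-forms that it gives in $D=6$ form
a $\mathbf{35}$ of ${\rm SO}(4,4)$, and come from $F_{10,1,1}$, $F_{10,3,1}$ and
$F_{10,3,3}$.
\end{itemize}

These are the four IIA fields that were removed by hand in \cite{BR}. We now see
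that they lie in an ideal, so that their removal is part of a truncation that is
consistent at all levels.

The quotient cannot be replaced by a further projection. An automorphism of $\gA$
that fixes $\gH$ pointwise fixes the Cartan subalgebra. It therefore rescales the
Chevalley generators, and acts on the root spaces through a character of $Q_A$.
This character is trivial on $L$, which has index two, so it is $1$ or
$(-1)^{2k}$. Since $I^+\ne0$, {\sl no group of automorphisms of ${\rm E}_{11}$
has $\gH$ as its fixed algebra.}

On the other hand, {\sl in $D\ge2$ the $\Z_2$ projection alone gives the correct
$p$-forms for all $p<D$, with their multiplicities.} To see this, permute the
directions so that $n_1=0$ and $n_2\in\{0,1\}$. In both algebras the coefficients
of $a_1$ and $a_2$ are then $0$ and $n_2$. The remaining nodes form $D_8^{(1)}$
in $\gH$ and $E_8^{(1)}$ in $\gA$, with the same null root $(1,1,0^8;1)$.

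If $n_2=0$, the root lies in these affine algebras. In both, lattice vectors of
norm two have multiplicity one and null roots have multiplicity eight. If
$n_2=1$, it is a weight of their basic modules. In both, its multiplicity is the
number of partitions of $1-\beta^2/2$ into parts of eight colours
\cite[\S12.13]{Kac}. (This comparison was used for ${\rm E}_{10}$ in
\cite{BGGH}.) So $I^+$ contains no such form. In particular, contrary to a remark
in \cite{BR}, no even $(D-1)$-form has to be removed.

\section{Duality and the K3 Orbifold}

The untwisted sector of the IIA theory on $T^4/\Z_2$ consists of the fields with
an even number of indices along the directions $7,\dots,10$. It is the fixed
algebra $\mathfrak g^{\rm K3}\subset\gA$ of $(-1)^{n_7+\dots+n_{10}}$.

\subsection{The complete untwisted spectrum}

A U-duality of the IIA theory on $T^4$ is known to exchange the inversion of the
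torus with $(-1)^{F_L}$ \cite{SV,Sen}. The analogous statement for ${\rm E}_{10}$
is in \cite{BGGH}. In our coordinates this duality is
\begin{equation}
w=s_{c_A}s_{c'},\qquad c'=\big((\hf)^6,(-\hf)^3,\hf;\hf\big).
\end{equation}
The real roots $c_A$ and $c'$ are orthogonal, so $w^2=1$. Both have
$n_1=\dots=n_6=0$, so $w$ preserves these six numbers.

Put $P=n_1+\dots+n_6$. From $c_A+c'=(1^6,0^4;1)$ we get
$\beta\cdot(c_A+c')=4k-P$. Hence
\begin{equation}\label{kw}
k(w\beta)=\hf P-k(\beta),\qquad\text{that is,}\qquad
\alpha_{\rm Het}=-\alpha_{\rm IIA}-P .
\end{equation}
For six-dimensional forms this is the relation of \cite{BCPR}. On $Q_A$ one has
$n_1+\dots+n_{10}\equiv2k$ mod 2, as one checks on the simple roots. Therefore
\begin{equation}
(-1)^{2k(w\beta)}=(-1)^{n_7+\dots+n_{10}} .
\end{equation}

The element $w$ lifts to an automorphism $\hat w$ of $\gA$. It commutes with the
spacetime $\mathfrak{sl}(6)$ and maps the root space of $\beta$ onto that of
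$w\beta$. Combining this with \eqref{split} we find
\begin{equation}\label{K3}
\hat w\,(\mathfrak g^{\rm K3})=I^-\oplus\gH\oplus I^+ .
\end{equation}
The heterotic gauge algebra is thus a quotient on the K3 side too, and the two
sets of surplus fields are isomorphic. This holds for all mixed-symmetry fields
and with all multiplicities.

Equation \eqref{K3} explains the observation of \cite{BR} that the surplus
six-forms have the same ${\rm SL}(4)$ content on the two sides. Their
ten-dimensional origin, however, is different. By \eqref{kw}, on the K3 side the
singlet has $\alpha=-4$ and the $\mathbf{35}$ has $\alpha=-2$. For instance,
\begin{equation}\label{wphi}
w\varphi_A=(0^6,-1,-1,-1,1;1)
\end{equation}
is a component of $D_{9,3}$. This agrees with the removal of the $D_{7,1}$ and
$D_{9,3}$ five-branes in \cite{BR17}, where a worldvolume argument was used.

\subsection{The branes on K3}

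For $\beta\in Q_A$ let $n_{11}=2k-\hf\sum x_i$ be the number of indices along the
M-theory circle. In these coordinates $Q_A$ is the set of $n\in\Z^{11}$ with
$\sum n_i=3\ell$, $\ell\in\Z$, and the scalar product is
$\sum n_in_i'-\ell\ell'$. The BPS condition of a brane is given, up to a phase,
by the matrix \cite{BKR,KN13}
\begin{equation}
\Gamma(\beta)=\Gamma_1^{n_1}\cdots\Gamma_{11}^{n_{11}} .
\end{equation}

Two such matrices commute if and only if $\beta\cdot\beta'$ is even. They are
proportional if and only if $\beta-\beta'\in2Q_A+\Z\theta$, because
$\Gamma_1\cdots\Gamma_{11}\propto1$ and $\theta$ has all eleven entries odd. Both
relations are Weyl invariant, since $\theta\cdot Q_A\subset2\Z$. The heterotic
and the orbifold projections are given by
\begin{equation}
\Gamma(\varphi_A)\propto\Gamma_{11},\qquad
\Gamma(w\varphi_A)\propto\Gamma_7\Gamma_8\Gamma_9\Gamma_{10}\equiv\Gamma_{\rm K3}.
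\end{equation}

\ruleis{K3 rule} For $1\le D\le6$, the map $w$ is a bijection between the
heterotic branes and the IIA branes for which $\Gamma(\beta)$ commutes with
$\Gamma_{\rm K3}$ without being proportional to it. The numbers of these branes
are therefore given by Subsection 2.2.
\medskip

The map $w$ preserves $n_1,\dots,n_6$, so it sends branes to branes with the same
worldvolume. It is then enough to show that a IIA brane is heterotic if and only
if $\Gamma(\beta)$ commutes with $\Gamma_{11}$ and is not proportional to it.

The matrices commute if and only if $\alpha$ is even. By Lemma 3 the even branes
form two classes. The non-heterotic ones are congruent to $\varphi_A$ modulo
$2L$, so they have $\Gamma(\beta)\propto\Gamma_{11}$. For the heterotic ones
$n_1,\dots,n_{10}$ do not all have the same parity, so $\Gamma(\beta)$ is not
proportional to $\Gamma_{11}$. This proves the rule.

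For the surviving branes both $\Gamma(\beta)$ and $\Gamma(\beta)\Gamma_{\rm K3}$
are traceless. They are thus exactly the invariant branes that break eight of the
sixteen supercharges.

\section{Branes and Central Charges}

Fix $D\ge1$ and $p$. On the sixteen heterotic supercharges $\Gamma_{11}=1$, so
the BPS condition of a brane is labelled by the parities
\begin{equation}
\nu=(n_{D+1},\dots,n_{10})\ \ \text{mod }2 .
\end{equation}
We exclude the trivial condition, in which all ten $n_i$ are odd. In the maximal
theory each $\nu$ corresponds to two BPS conditions, distinguished by the parity
of $n_{11}$. At a given $k$, let $\Delta_H$ be the number of heterotic branes
with label $\nu$. Let $\Delta_0$ and $\Delta_1$ be the numbers of IIA branes with
label $\nu$ and with $n_{11}$ even and odd.

\ruleis{degeneracy rule} For every integer $k$ one has
$\Delta_H=\Delta_0+\Delta_1$. If $\nu_i\not\equiv k$ for some $i$, that is, if
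some $y_i$ is odd, then
\begin{equation}
\Delta_H=2\Delta_0=2\Delta_1 .
\end{equation}
If all $y_i$ are even, then one of $\Delta_0$ and $\Delta_1$ vanishes.
\medskip

The first statement follows from Lemma 3, since for a non-trivial $\nu$ the even
IIA branes are the heterotic ones. Suppose next that $y_i$ is odd. The flip
$y_i\to-y_i$ maps heterotic branes to heterotic branes and preserves $k$ and
$\nu$. It changes $n_{11}$ by $y_i$, and so $\Delta_0=\Delta_1$. If instead all
$y_i$ are even, then $\hf\sum y_i\equiv R/4$ mod 2. The parity of $n_{11}$ is
then the same for all the branes, which completes the proof.

The doubling therefore holds for each $\alpha$ separately. It can fail only if
all $\nu_i$ are equal, so that the central charge is a singlet of ${\rm SO}(d)$,
and only if $R$ is a multiple of four.

For $D\ge3$ the failures are easily listed from \eqref{R}. For $k\ge6$ one has
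$R<0$. For $k=3$ and $k=5$ one needs $p\equiv D$ mod 4, which gives either the
trivial condition or $R<0$. For $k=0,2,4$ one needs $p\equiv2$ mod 4. For $k=1$
the only non-trivial case is $p=D-4$.

Two of the solutions exist in many dimensions. They are the fundamental string
and the fully wrapped NS5-brane, with $n_{11}=1$ and $n_{11}=0$. Their missing
partners are the pp-wave and the Kaluza-Klein monopole, which have $n_{11}=0$ and
$n_{11}=1$ but do not couple to forms. The remaining solutions are given in Table
\ref{exc}. They are precisely the four exceptions found in \cite{BR}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$D$&$p$&$k$&unpaired branes&total degeneracy\\ \hline\hline
7&6&2&1&$9=4+5$\\
6&6&2&8&$24=8+16$\\
4&2&$0,\,2$&$1,\,1$&$3=1+2$\\
3&2&$0,\,2,\,4$&$1,\,14,\,1$&$16=0+16$\\ \hline
\end{tabular}
\caption{\sl\footnotesize The BPS conditions in $D\ge3$ whose degeneracy does not
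double. The last column sums over $k$ and writes the heterotic degeneracy as the
sum of two maximal ones. For $D=4$ it includes the pp-wave.\label{exc}}
\end{center}
\end{table}

In $D=2$ the degeneracy of the domain walls always doubles, because $R$ is odd.
For the space-filling branes there is a single exceptional condition, $\nu=0$. It
is shared by $r_8(k)$ unpaired branes at each even $k$.

\section{Conclusions}

We have replaced the finite comparisons of \cite{BR}, and the family-by-family
rules of \cite{BR17} for the heterotic branes, by statements that hold at every
level. Each compact direction contributes a theta function to the counting. The
doubling of wrapped and unwrapped branes accounts for only some of its terms, and
the others describe the branes that first appear upon reduction. The same rule
counts the infinite towers of branes in two dimensions and, with a primitivity
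condition, those in one dimension.

We have also answered the question of how to truncate the complete spectrum. The
intersection of IIA and IIB gives the correct set of roots. The correct
multiplicities require the quotient \eqref{quot}, which no symmetry projection
can replace. The same quotient appears on the K3 orbifold.

Two questions remain. We have not determined all the lowest weights of $I^+$. It
would also be interesting to derive the branes in $D\le2$ from a worldvolume
analysis, independently of the real-root criterion.

\appendix
\section{Three Lemmas on the Root Systems}

We use the standard facts that roots have norm at most two, and that a simple
reflection permutes the positive roots other than the corresponding simple root
\cite{Kac}. Each statement below also holds with $A$ and $B$ exchanged.

\ruleis{Lemma 1} {\sl The vectors $a_{10}$ and $\varphi_A$ are real roots of
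$\gA$, and $\gH$ is a subalgebra of $\gA$.}
\medskip

One has $a_{10}\cdot c_A=1$ and $\varphi_A\cdot c_A=3$. The reflected vectors
$a_{10}-c_A$ and $\varphi_A-3c_A$ have $k=\hf$ and entries $\pm\hf$, with five
and nine minus signs respectively. Both are therefore $W_0$-conjugate to $c_A$.

For $i\ne j$ the vectors $a_i-a_j$ and $(1-a_i\cdot a_j)a_i+a_j$ have norm
greater than two, so they are not roots. The root vectors of the $\pm a_i$ thus
obey the Chevalley-Serre relations of $\gH$. The Cartan matrix of $\gH$ is
indecomposable and non-degenerate, so $\gH$ is simple and the resulting
homomorphism is injective. This is the standard construction of \cite{FN}, and
the embedding itself is known \cite{SW,KN}.

\ruleis{Lemma 2} {\sl Let $\beta\in\Phi_A$ have $k>0$. Then $|x_i|\le k$ for all
$i$. If moreover $\beta\in L$, then $\beta\cdot\varphi_B\le0$.}
\medskip

The root is positive, so the coefficient $n_1=k-x_1$ of $a_1$ is non-negative.
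The group $W_0$ preserves $k$ and can move any $\pm x_i$ to the first position.
This proves the first claim.

For the second, note that $\beta\neq c_A$, so $\beta'=s_{c_A}\beta=(x';k')$ is a
positive root. If $k'=0$, then $\beta'$ is a root of $D_{10}$. In that case
$|\beta'\cdot c_A|\le1$ and $k\le\hf$, which is impossible for $\beta\in L$. So
$k'>0$, and the first claim applies to $\beta'$. Since
$s_{c_A}\varphi_B=\varphi_B-2c_A=(0^9,2;1)$, we obtain
\begin{equation}
\beta\cdot\varphi_B=2(x'_{10}-k')\le0 .
\end{equation}
In particular $\varphi_B\notin\Phi_A$, because $\varphi_B^2>0$.

\ruleis{Lemma 3} {\sl Let $W'$ be generated by the reflections in
$a_2,\dots,a_{11}$. Let $\beta\in L$ satisfy $\beta^2=2$, $n_1=1$ and $k\ge0$,
and put $z=(x_2,\dots,x_{10})$.
\begin{enumerate}
\item $\beta\in\Phi_H$ if and only if $\beta\in W'a_1$. This holds if and only if
$\gcd(z)=1$ and the $x_i$ do not all have the same parity.
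\item $\beta\in\Phi_A$ if and only if $\beta\in W'a_1\cup W'\varphi_A$. The
elements of $W'\varphi_A$ are congruent to $\varphi_A$ modulo $2L$, so they have
$k$ even and all $n_i$ odd. They are not in $\Phi_B$.
\end{enumerate}}

Put $m=k+1$. Then $z^2=m^2$, and $v=\beta+\theta=(m,z;m)$ is a null vector. The
group $W'$ fixes $\theta$. It acts on the integer vectors of the form $(m,z;m)$,
and on the null ones it preserves $\gcd(z)$ and the sign of $m$.

Choose $v$ in its orbit with $m$ minimal and $z_1\ge\dots\ge z_8\ge|z_9|$. The
reflection in $a_{10}$ lowers $m$ by $z_1+z_2+z_3-m$, so this number is not
positive. Hence
\begin{equation}
m^2\ \ge\ (z_1+z_2+z_3)^2\ \ge\ z_1^2+z_2^2+7z_3^2\ \ge\ z^2=m^2 ,
\end{equation}
and all three inequalities are equalities. The second forces $z_2=z_3=0$ or
$z_1=z_2=z_3$, and the third forces $|z_i|=z_3$ for $i\ge3$. So $z=(j,0^8)$ with
$m=j$, or $z=(j^8,\pm j)$ with $m=3j$, where $j=\gcd(z)$. It follows that $\beta$
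is $W'$-conjugate to one of
\begin{equation}
\beta_j=(j-2,\,j,\,0^8;\,j-1),\qquad
\beta_j^\pm=(3j-2,\,j^8,\,\pm j;\,3j-1).
\end{equation}
For $j=1$ these are $a_1$, $\varphi_B$ and $\varphi_A$.

For $j\ge2$ none of them is a root of $\gA$ or $\gB$. The vector $\beta_j$ has
$x_2>k>0$, which violates Lemma 2. Next, $\beta_j^+\cdot\varphi_B=2$, so
$\beta_j^+\notin\Phi_A$ by the same lemma. If $\beta_j^+$ were in $\Phi_B$, then
by Lemma 1 so would be
\begin{equation}
s_{\varphi_B}\beta_j^+=\big(3j-4,\,(j-2)^9;\,3j-5\big).
\end{equation}
But this vector has $x_1>k>0$. The case of $\beta_j^-$ follows by flipping
$x_{10}$.

For $j=1$, the vector $a_1$ is a root of all three algebras. By Lemmas 1 and 2,
$\varphi_A$ is a root of $\gA$ only and $\varphi_B$ of $\gB$ only. The three root
systems are $W'$-invariant, so this settles which $\beta$ belong to each of them.

Finally, the $x_i$ all have the same parity if and only if
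$\beta\cdot L\subset2\Z$. This property is $W'$-invariant. It holds for
$\varphi_A$ and $\varphi_B$, and fails for $a_1$. It also shows that the
reflections of $W'$ change $\varphi_A$ by elements of $2L$. This proves the
lemma.

\begin{thebibliography}{99}
\small
\bibitem{West} P.~C.~West, ``${\rm E}_{11}$ and M theory,'' hep-th/0104081.

\bibitem{SW} I.~Schnakenburg and P.~C.~West, ``Kac-Moody symmetries of
ten-dimensional non-maximal supergravity theories,'' hep-th/0401196.

\bibitem{Kl} A.~Kleinschmidt, ``Counting supersymmetric branes,''
arXiv:1109.2025.

\bibitem{BR} E.~A.~Bergshoeff and F.~Riccioni, ``Heterotic wrapping rules,''
arXiv:1210.1422.

\bibitem{BCPR} E.~A.~Bergshoeff, C.~Condeescu, G.~Pradisi and F.~Riccioni,
``Heterotic-Type II duality and wrapping rules,'' arXiv:1311.3578.

\bibitem{BRR} E.~A.~Bergshoeff, F.~Riccioni and L.~Romano, ``Branes, weights and
central charges,'' arXiv:1303.0221.

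\bibitem{BR17} E.~A.~Bergshoeff and F.~Riccioni, ``Wrapping rules (in) string
theory,'' arXiv:1710.00642.

\bibitem{LRR} D.~M.~Lombardo, F.~Riccioni and S.~Risoli, ``$P$ fluxes and exotic
branes,'' arXiv:1610.07975.

\bibitem{BMO} D.~S.~Berman, E.~T.~Musaev and R.~Otsuki, ``Exotic branes in
exceptional field theory: ${\rm E}_{7(7)}$ and beyond,'' arXiv:1806.00430;
``Exotic branes in M-theory,'' arXiv:1903.10247.

\bibitem{FSU} J.~J.~Fern\'andez-Melgarejo, Y.~Sakatani and S.~Uehara, ``Exotic
branes and mixed-symmetry potentials I: predictions from ${\rm E}_{11}$
symmetry,'' arXiv:1907.07177.

\bibitem{EHKNT} F.~Englert, L.~Houart, A.~Kleinschmidt, H.~Nicolai and N.~Tabti,
``An ${\rm E}_9$ multiplet of BPS states,'' hep-th/0703285.

\bibitem{KN} A.~Kleinschmidt and H.~Nicolai, ``${\rm E}_{10}$ and SO(9,9)
invariant supergravity,'' hep-th/0407101.

\bibitem{BGGH} J.~Brown, S.~Ganguli, O.~J.~Ganor and C.~Helfgott,
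``${\rm E}_{10}$ orbifolds,'' hep-th/0409037.

\bibitem{MM} H.~Mkrtchyan and R.~Mkrtchyan, ``Remarks on ${\rm E}_{11}$
approach,'' hep-th/0507183.

\bibitem{Vin} \`E.~B.~Vinberg, ``On groups of unit elements of certain quadratic
forms,'' Math.\ USSR Sbornik {\bf 16} (1972) 17.

\bibitem{HW} G.~H.~Hardy and E.~M.~Wright, {\it An Introduction to the Theory of
Numbers}, Oxford University Press, Chapter XX.

\bibitem{ORW} K.~Ono, S.~Robins and P.~T.~Wahl, ``On the representation of
integers as sums of triangular numbers,'' Aequationes Math.\ {\bf 50} (1995) 73.

\bibitem{Kac} V.~G.~Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press (1990).

\bibitem{SV} A.~Sen and C.~Vafa, ``Dual pairs of type II string
compactification,'' hep-th/9508064.

\bibitem{Sen} A.~Sen, ``Duality and orbifolds,'' hep-th/9604070.

\bibitem{BKR} E.~A.~Bergshoeff, A.~Kleinschmidt and F.~Riccioni,
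``Supersymmetric domain walls,'' arXiv:1206.5697.

\bibitem{KN13} A.~Kleinschmidt and H.~Nicolai, ``On higher spin realizations of
$K({\rm E}_{10})$,'' arXiv:1307.0413.

\bibitem{FN} A.~J.~Feingold and H.~Nicolai, ``Subalgebras of hyperbolic
Kac-Moody algebras,'' math/0303179.
\end{thebibliography}

\end{document}
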